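# Optimal Clustering of High-Dimensional Gaussian Mixtures with Unknown Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ unlabelled points from $\frac12N_p(\mu,\Sigma)+\frac12N_p(-\mu,\Sigma)$, with $\mu$ and $\Sigma$ unknown and unrestricted, and wish to recover their labels. The optimal error has been known when $p\log n=o(n)$. We determine it in high dimension, in terms of $\rho=\mu^\top\Sigma^{-1}\mu$. If $p/n\to\gamma\in(0,1)$ and $\rho$ is fixed outside a countable set, the minimax error converges to an explicit limit. This limit equals $1/2$ below a threshold and jumps at the threshold. If $\rho\to\infty$, our results hold for every $p<n$. No procedure beats random guessing when $(n-p)\log(1+\rho)$ is below $n\log4$, and above that level the optimal error is $\exp\{-(1+o(1))(1-p/n)\rho/2\}$. The sharp threshold for exact recovery follows. The main step is a reduction to a latent model with one factor. The optimal errors are attained by regressing the labels on the features, and by a cross-fitted projection on a leading principal component.

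## 1. Introduction

When the clusters of a Gaussian mixture have an unknown shape, Euclidean distances can be misleading, and the covariance matrix has to be learned together with the labels. In low dimension this costs nothing to first order. Its cost has not been determined when the dimension is comparable to the sample size, so that the covariance matrix cannot be estimated consistently. This paper computes that cost for the canonical two-component mixture.

We observe the rows of $\mathbf X=(X_1,\dots,X_n)^\top\in\mathbb R^{n\times p}$, where
$$X_i=Y_i\mu+W_i. \tag{1.1}$$
We assume that

- (i) the unobserved label vector $Y$ is uniform on $\{\pm1\}^n$;
- (ii) the $W_i$ are i.i.d. $N_p(0,\Sigma)$ and independent of $Y$;
- (iii) $\theta=(\mu,\Sigma)$ lies in $\Theta(\rho)=\{(\mu,\Sigma):\Sigma\succ0,\ \mu^\top\Sigma^{-1}\mu=\rho\}$.

The Mahalanobis distance between the components is $2\sqrt\rho$. The labels are identifiable only up to a global sign. We therefore define the error of a possibly randomized procedure $\widehat y\in\{\pm1\}^n$, and the minimax error, by
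$$\operatorname{err}(\widehat y)=\frac12\Big(1-\frac{|\widehat y^\top Y|}{n}\Big),\qquad R_n^*=\inf_{\widehat y}\sup_{\theta\in\Theta(\rho)}\mathbb E_\theta\operatorname{err}(\widehat y).$$

For known $\Sigma$ the problem is well understood. If $p=O(n)$ and $\rho\to\infty$, the optimal error is $e^{-(1+o(1))\rho/2}$, and exact recovery starts at $\rho=2\log n$ (Lu and Zhou, 2016; Ndaoud, 2022). The limits for fixed $\rho$ were studied by Lesieur et al. (2016) and Miolane (2017).

For unknown $\Sigma$, Chen and Zhang (2021) attain the same exponent when $p=O(\sqrt n)$ and $\Sigma$ is well conditioned. The closest work to ours is Davis, Díaz and Wang (2021). They allow any $\Sigma$ and show that maximum likelihood attains the same exponent and the same threshold when $n/(p\log n)\to\infty$. Bui (2026) obtains sharp rates for the different problem of estimating the mixing measure. These results leave open what happens once $p$ is of order $n/\log n$ or larger.

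Our procedures resemble, and our cross-fitting follows, the work of Bing and Wegkamp (2023) on supervised classification in latent factor models. They replace the within-class covariance by the unconditional one, which turns discriminant analysis into a regression of the labels. They then classify along leading principal components computed from other folds of the data. Model (1.1) has no observed labels and assumes no factor structure. We show that the regression formulation nevertheless leads to a one-factor model, in which a cross-fitted projection is exactly optimal.

### 1.1. Contributions

#### 1.1.1. Minimax lower bounds that account for the unknown covariance

Theorem 2 gives lower bounds for fixed and for diverging $\rho$. They show two effects that are absent when $\Sigma$ is known. The error exponent loses the factor $1-p/n$. There is also a region in which the clusters are well separated and yet no procedure beats random guessing.

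#### 1.1.2. A reduction to a one-factor model

A regression on $\mathbf X$ depends only on the column space of $\mathbf X$. Proposition 3 shows that a suitable random basis of this space behaves like a sample from a one-factor model. The same model is least favorable within $\Theta(\rho)$, so one construction yields both upper and lower bounds.

#### 1.1.3. A general theory for one-factor models

Theorem 4 identifies the best possible correlation with the loading vector, for a general class of non-Gaussian factors. It also shows that the leading principal component of the posterior distribution attains it.

#### 1.1.4. Matching upper bounds

Theorems 5 and 6 attain the lower bounds without knowledge of $\mu$, $\Sigma$ or $\rho$. Corollary 7 states the limit of $R_n^*$, the optimal exponent and the exact recovery threshold.

Section 2 contains the lower bounds and Section 3 the procedures. Section 4 develops the general theory and Section 5 gives the upper bounds. All proofs are in the appendices.

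**Notation.** Unless stated otherwise, $1\le p<n$. We write
$$m=n-p,\qquad\alpha=m/n.$$
Limits are taken as $n\to\infty$, and $p$, $\alpha$ and $\rho$ may depend on $n$. The symbols $g,g'$ denote independent standard normal variables, with c.d.f. $\Phi$, and $\chi_m$ is the square root of a $\chi^2_m$ variable. Norms are Euclidean or Frobenius unless marked otherwise. We write $H$ for Shannon entropy and $H_2$ for the binary entropy function. Logarithms are natural.

## 2. Clustering error and its minimax lower bounds

### 2.1. Oracle benchmark and effective signal

An oracle that knows $\theta$ misclassifies each point with probability $\Phi(-\sqrt\rho)$. We will see that ignorance of $\theta$ replaces $\rho$ by a fraction $t^*\rho$ of it.

Let $\mathcal I(s)=s-\mathbb E\log\cosh(s+\sqrt s\,g)$ be the mutual information between $Y_1$ and $\sqrt sY_1+g$. For $\gamma\in(0,1)$, define
$$F(t)=\frac{1-\gamma}{2}\log\Big(1+\frac{\rho+\gamma}{1-\gamma}\,t\Big)+\frac\gamma2\log(1-t)-\mathcal I(\rho t),\qquad0\le t<1. \tag{2.1}$$
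We call $(\gamma,\rho)$ *regular* if $F$ has a unique maximizer $t^*$. In that case we put
$$e^*=\Phi\big(-\sqrt{\rho t^*}\big).$$

**Lemma 1.** *Fix $\gamma\in(0,1)$ and let $\rho_c=\inf\{\rho:\max F>0\}$.*

1. *The pair $(\gamma,\rho)$ is regular for all but countably many $\rho$.*
2. *We have $0<\rho_c<\infty$. Every $\rho<\rho_c$ is regular, with $t^*=0$.*
3. *For $\rho>\rho_c$ all maximizers are positive, and they stay bounded away from zero as $\rho\downarrow\rho_c$.*

*Proof.* See Appendix A.1.

### 2.2. Minimax lower bounds

**Theorem 2.** *Assume model (1.1) with (i)–(iii), and fix $\epsilon\in(0,1)$.*

1. *If $\rho$ is fixed, $p/n\to\gamma\in(0,1)$ and $(\gamma,\rho)$ is regular, then $\liminf R_n^*\ge e^*$.*
2. *If $\rho\to\infty$ and $\limsup\alpha\log(1+\rho)<\log4$, then*
$$\inf_{\widehat y}\sup_{\theta\in\Theta(\rho)}\mathbb P_\theta\{\operatorname{err}(\widehat y)\ge1/2-\epsilon\}\to1.$$
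3. *If $\rho\to\infty$, $\liminf\alpha\log(1+\rho)>0$ and $\limsup\alpha\rho/\log n<2$, then*
$$\inf_{\widehat y}\sup_{\theta\in\Theta(\rho)}\mathbb P_\theta\big\{\operatorname{err}(\widehat y)>e^{-(1+\epsilon)\alpha\rho/2}\big\}\to1.$$
4. *If $p\ge n$, then $R_n^*\ge\frac12(1-n^{-1/2})$ for every $\rho$.*

*Proof.* See Appendix B.

*Remark 1 (Phase transition in $\rho$).* By Lemma 1, $e^*$ equals $1/2$ below $\rho_c$ and drops discontinuously there. For $\gamma=1/2$, numerical evaluation of (2.1) gives $\rho_c\approx30.5$, and the error just above $\rho_c$ is less than $10^{-4}$. With known $\Sigma$, ordinary PCA already beats random guessing for $\rho>\sqrt\gamma\approx0.71$.

*Remark 2 (Comparison with supervised learning).* Without its last term, $F$ is maximized at $t=(1-\gamma)\rho/(\rho+\gamma)$. This value gives the classical limiting error of Fisher's rule trained on labelled data (see Raudys and Young, 2004). The term $\mathcal I(\rho t)$ is thus the price of the missing labels.

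*Remark 3 (Proof technique).* The problem is invariant under the general linear group. That group is not amenable, so the Hunt–Stein theorem does not let us restrict attention to invariant procedures. Proposition 3 supplies explicit priors instead. Priors of a related kind appear in Kiefer and Schwartz (1965).

After this reduction, part 2 uses a planting argument in the style of Achlioptas and Coja-Oghlan (2008). The transition resembles the one found by Reeves, Xu and Zadik (2019) in sparse regression. Part 3 counts single label flips, as is usual in exact recovery (Abbe, Bandeira and Hall, 2016).

## 3. Methodology

### 3.1. Regression-based clustering

The population regression coefficient of $Y_i$ on $X_i$ is
$$(\Sigma+\mu\mu^\top)^{-1}\mu=\Sigma^{-1}\mu/(1+\rho),$$
which is proportional to the Bayes direction. The matrix inverted on the left does not involve the labels. We can therefore score a candidate $y\in\{\pm1\}^n$ by its residual
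$$b(y)=\frac1n\min_\beta\|y-\mathbf X\beta\|^2=\frac1n\|Qy\|^2.$$
Here $Q$ projects onto the orthogonal complement of the column space $V$ of $\mathbf X$. Our first procedure is
$$\widehat y^{\rm LS}\in\arg\min_{y\in\{\pm1\}^n}b(y).$$
This is the Max-Cut estimator of Davis, Díaz and Wang (2021). Only its analysis is new here.

### 3.2. Reduction to a one-factor model

Draw an orthonormal basis $O\in\mathbb R^{n\times p}$ of $V$ uniformly at random. Independently draw $S\sim\text{Wishart}_p(n-1,I_p)$, and set
$$\widetilde{\mathbf X}=OS^{1/2}. \tag{3.1}$$
The law $\widetilde{\mathbb P}$ of $(Y,\widetilde{\mathbf X})$ depends on $\theta$ only through $\rho$. We compare it with the one-factor model
$$\mathbf X=\sigma Zu^\top+\mathbf G(I_p-uu^\top),\qquad Z\mid Y\sim N_n(\sqrt\rho\,Y,I_n). \tag{3.2}$$
The loading $u$ is uniform on the unit sphere, $\mathbf G$ has i.i.d. standard normal entries, and $\sigma>0$, $u$, $\mathbf G$ and $(Y,Z)$ are independent.

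Given $(\sigma,u)$, model (3.2) is model (1.1) with $\mu=\sigma\sqrt\rho\,u$ and $\Sigma=I_p-(1-\sigma^2)uu^\top$. Hence (3.2) defines a prior on $\Theta(\rho)$. Write $\mathbb P^\sigma$ for the resulting law of $(Y,\mathbf X)$.

**Proposition 3.**

1. *Suppose that $p/n\to\gamma\in(0,1)$ and that $\rho$ has a limit in $(0,\infty)$. Take $\sigma^2=\alpha/(1+\rho)$. Then $\mathbb P^\sigma(E_n)\to0$ implies $\widetilde{\mathbb P}(E_n)\to0$, for any events $E_n$.*
2. *Suppose that $\rho\to\infty$. Take $\sigma=\chi_m/\sqrt{n(1+\rho)}$. Then the total variation distance between $\mathbb P^\sigma$ and $\widetilde{\mathbb P}$ tends to zero.*

*Proof.* See Appendix A.2.

For a deterministic $\sigma$, the rows in (3.2) are i.i.d. given $u$. Their density relative to $N_p(0,I_p)$ is $x\mapsto\ell_{\rho,\sigma}(u^\top x)$, where
$$\ell_{\rho,\sigma}(s)=\sigma^{-1}\exp\Big\{-\frac\rho2-\frac{(\sigma^{-2}-1)s^2}{2}\Big\}\cosh\Big(\frac{\sqrt\rho\,s}{\sigma}\Big). \tag{3.3}$$

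### 3.3. Principal component based clustering

The sample covariance of $\widetilde{\mathbf X}$ is $S/n$, which carries no information. We therefore take principal components of the posterior distribution of $u$.

Split the indices into $\lfloor\sqrt n\rfloor$ folds whose sizes differ by at most one. For each fold $k$, proceed as follows.

1. For each $\rho'\in\{1/n,2/n,\dots,n\}$, consider (3.2) with signal $\rho'$ and $\sigma^2=\alpha/(1+\rho')$. Compute the posterior mean of $uu^\top$ from the rows of $\widetilde{\mathbf X}$ outside fold $k$, and keep a leading unit eigenvector.
2. Among these $n^2$ vectors $v$, let $v_k$ minimize $\widehat{\mathbb E}(v^\top\widetilde X)^4-3\{\widehat{\mathbb E}(v^\top\widetilde X)^2\}^2$, where $\widehat{\mathbb E}$ averages over fold $k$.
3. Choose the sign of $v_k$ so that $v_k^\top v_1\ge0$. For $i$ in fold $k$, set $\widehat y_i^{\rm PC}=\operatorname{sign}(v_k^\top\widetilde X_i)$.

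## 4. A general theory for one-factor models

A *profile* is a bounded continuous function $\ell\ge0$ on $\mathbb R$ with $\mathbb E\ell(g)=1$. With $\phi(x)=x\log x$ and $q\in[0,1]$, define
$$T_q\ell(s)=\mathbb E\,\ell\big(\sqrt q\,s+\sqrt{1-q}\,g\big),\qquad\Psi_\ell(q)=\mathbb E\,\phi\big(T_q\ell(g)\big).$$

Let $u$ be uniform on the unit sphere of $\mathbb R^p$. Given $u$, let $X_1,\dots,X_n$ be i.i.d. with density $\ell_n(u^\top x)$ relative to $N_p(0,I_p)$. We write $\langle\cdot\rangle$ for the posterior mean and $u^1,u^2,\dots$ for independent posterior draws. Put $M=\langle uu^\top\rangle$, and let $\widehat u$ be a leading unit eigenvector of $M$.

**Theorem 4.** *Suppose that $n/p\to\tau\in(0,\infty)$, and that the profiles $\ell_n$ converge uniformly to an even, non-constant profile $\ell$. Suppose also that*
$$J(q)=\tau\Psi_\ell(q)+\tfrac12\{q+\log(1-q)\}$$
*has a unique maximizer $q^*$ on $[0,1)$. Then, in probability,*
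$$|u^{1\top}u^2|\to q^*,\qquad\|M-q^*\widehat u\widehat u^\top\|_{\rm op}\to0,\qquad(\widehat u^\top u)^2\to q^*.$$

*Proof.* See Appendix A.3.

*Remark 4 (Comparison with the existing literature).* Formulas of this type were derived with the non-rigorous replica method by Reimann and Van den Broeck (1996). We deduce Theorem 4 from the theorem of Barbier et al. (2019) on labelled data, by treating our sample as a rare class in a much larger labelled sample. Rejection sampling links labelled and unlabelled models in a similar way in Bruna et al. (2021). The device of perturbing by additional observations is also used by Barbier et al. (2019).

We now evaluate $J$ for the profile (3.3), with $\tau=1/\gamma$ and $\sigma^2=(1-\gamma)/(1+\rho)$. Since $\sigma<1$, this profile is bounded, and it is continuous in $(\rho,\sigma)$ for the uniform norm. Put
$$\omega=1-q+q\sigma^2,\qquad t=t(q)=q\sigma^2/\omega.$$
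The map $q\mapsto t(q)$ is an increasing bijection of $[0,1]$. The function $T_q\ell$ is the density, relative to $N(0,1)$, of
$$\sqrt q\,\sigma Z_1+\sqrt{1-q}\,g\ \overset d=\ \sqrt\omega\,\big(\sqrt{\rho t}\,Y_1+g\big). \tag{4.1}$$
This variable has second moment $1-\gamma q$ and differential entropy $\frac12\log(2\pi e\omega)+\mathcal I(\rho t)$. Therefore
$$\Psi_\ell(q)=-\gamma q/2-\tfrac12\log\omega-\mathcal I(\rho t).$$
Using $1-q=\omega(1-t)$ and $1/\omega=1+t(\rho+\gamma)/(1-\gamma)$, we obtain
$$\gamma J(q)=F(t(q)). \tag{4.2}$$
Thus Theorem 4 applies at every regular pair, and $t(q^*)=t^*$.

## 5. Errors of the two procedures

The error of either procedure has the same law under every $\theta\in\Theta(\rho)$. The next two results are therefore uniform in $\theta$.

### 5.1. PC-based clustering at fixed separation

**Theorem 5.** *If $\rho$ is fixed, $p/n\to\gamma\in(0,1)$ and $(\gamma,\rho)$ is regular, then $\operatorname{err}(\widehat y^{\rm PC})\le e^*+o_{\mathbb P}(1)$.*

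*Proof.* See Appendix A.4.

### 5.2. Regression-based clustering at diverging separation

**Theorem 6.** *If $\rho\to\infty$ and $\liminf\alpha\log(1+\rho)>\log4$, then for every $\epsilon\in(0,1)$,*
$$\mathbb P_\theta\big\{\operatorname{err}(\widehat y^{\rm LS})\le e^{-(1-\epsilon)\alpha\rho/2}\big\}\to1.$$

*Proof.* See Appendix A.5.

### 5.3. Optimality

**Corollary 7.**

1. *Under the conditions of Theorem 5, $R_n^*\to\Phi(-\sqrt{\rho t^*})$.*
2. *Under the conditions of Theorem 6, if also $\limsup\alpha\rho/\log n<2$, the minimax error in probability is $\exp\{-(1+o(1))(1-p/n)\rho/2\}$.*
3. *Let $\rho\to\infty$ and put*
$$\Lambda_n=\Big(1-\frac pn\Big)\min\Big\{\frac{\rho}{2\log n},\ \frac{\log(1+\rho)}{\log4}\Big\}.$$
*If $\liminf\Lambda_n>1$, then $\mathbb P_\theta\{\widehat y^{\rm LS}=\pm Y\}\to1$. If $\limsup\Lambda_n<1$, then $\inf_{\theta\in\Theta(\rho)}\mathbb P_\theta\{\widehat y=\pm Y\}\to0$ for every procedure.*

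*Proof.* See Appendix A.6.

*Remark 5 (Comparison with the existing literature).* Davis, Díaz and Wang (2021) reach the threshold $2\log n$ under $p\log n=o(n)$. Corollary 7 shows that this threshold is correct exactly when $p=o(n)$. For $p/n\to\gamma<1$ it becomes $2\log n/(1-\gamma)$. The second term of $\Lambda_n$ takes over once $n-p$ falls below about $n\log4/\log\log n$. Their bound on the exponent is in expectation, whereas ours is in probability.

*Remark 6 (Scope).* Our results are statistical, and neither procedure is known to run in polynomial time. Davis, Díaz and Wang (2021) conjecture a computational barrier for $n\ll p^2$. Lattice methods avoid it when the separation is exponentially large or infinite (Zadik et al., 2022; Diakonikolas and Kane, 2022). We do not treat the critical windows, or mixtures with more components.

## Appendix A. Main proofs

The proofs use two technical lemmas from Appendix C and three known results stated in Appendix D.

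### A.1. Proof of Lemma 1

Write $\bar F(s,\rho)=F(s/\rho)$ for $0\le s<\rho$. Then
$$\partial_\rho\bar F=\frac{\gamma s}{2\rho^2}\Big\{\frac1{1-s/\rho}-\frac{1}{1+(s+\gamma s/\rho)/(1-\gamma)}\Big\},$$
which vanishes at $s=0$ and is strictly increasing in $s$. Hence, for $\rho<\rho'$, every maximizer of $\bar F(\cdot,\rho')$ is at least as large as every maximizer of $\bar F(\cdot,\rho)$. The non-regular values of $\rho$ thus correspond to disjoint open intervals. This proves part 1.

For $s>0$, $\bar F(s,\rho)$ is strictly increasing in $\rho$. So $F<0$ on $(0,1)$ when $\rho<\rho_c$, and $\max F>0=F(0)$ when $\rho>\rho_c$. Since $\mathcal I\le\log2$, we have $F(1/2)\to\infty$ as $\rho\to\infty$. Thus $\rho_c<\infty$.

The expansion $\mathcal I(s)=s/2-s^2/4+O(s^3)$ gives
$$F(t)=-\frac{\gamma(1+\rho)^2}{4(1-\gamma)}t^2+O(t^3),$$
uniformly in $\rho\le\rho_c+1$. For these $\rho$, therefore, $F<0$ on a common interval $(0,t_0]$. This proves part 3.

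At $\rho=0$, strict concavity of the logarithm gives $F<0$ on $(0,1)$. Also $F(t)\to-\infty$ as $t\to1$, uniformly for bounded $\rho$. By continuity, $F<0$ on $[t_0,1)$ for small $\rho$. Hence $\rho_c>0$. ∎

### A.2. Proof of Proposition 3

After an invertible change of features, the columns of $\mathbf X$ are $Z$ and $p-1$ independent standard Gaussian vectors. So, given $(Y,Z)$, the space $V$ is uniform among the $p$-dimensional subspaces that contain $v=Z/\|Z\|$.

By Lemma 9, both laws in the proposition are laws of
$$\big(Y,\ Rvu^\top+\mathbf G(I_p-uu^\top)\big).$$
Under $\widetilde{\mathbb P}$, the radius $R=\chi_m$ is independent of everything else. Under $\mathbb P^\sigma$, it is $R=\sigma\|Z\|$. Put $r_0=\sqrt{n(1+\rho)}$.

*Part 1.* Given $(Y,v)$, the density of $\|Z\|$ is proportional to $e^{f(r)}$, where
$$f(r)=(n-1)\log r-r^2/2+\sqrt\rho\,(Y^\top v)\,r.$$
We have $\|Z\|=r_0+O_{\mathbb P}(1)$ and $Y^\top Z=\sqrt\rho\,n+O_{\mathbb P}(\sqrt n)$, so $f'(r_0)=O_{\mathbb P}(1)$. Moreover, $f''\le-1$ everywhere and $f''\ge-5$ on $[r_0/2,\infty)$. For each fixed $C$, the reciprocal of this conditional density is therefore $O_{\mathbb P}(1)$, uniformly on $[r_0-C,r_0+C]$.

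Now $\sigma r_0=\sqrt m$, and $\sigma$ has a positive limit. The variable $\chi_m$ equals $\sqrt m+O_{\mathbb P}(1)$ and has a uniformly bounded density. It follows that the likelihood ratio of the first law of $(Y,v,R)$ to the second is tight under the first. This implies the stated contiguity.

*Part 2.* Given $(Y,Z)$, we compare $\chi_m$ with $c\chi_m$, where $c=\|Z\|/r_0$. Their Kullback–Leibler divergence is
$$\mathrm{KL}(c\chi_m,\chi_m)=\frac m2(c^2-1-\log c^2). \tag{A.1}$$
This is $o_{\mathbb P}(1)$, because $\mathbb E(c^2-1)^2\le4/\{n(1+\rho)\}$. Pinsker's inequality and bounded convergence finish the proof. ∎

### A.3. Proof of Theorem 4

Let $\widetilde\ell$ be any profile. Given $u$, draw $k$ observations with profile $\ell_n$ and $j$ with profile $\widetilde\ell$, all independently. Let $D(k,j)$ be the Kullback–Leibler divergence of their marginal joint law from the standard Gaussian law. By the chain rule,
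$$D(k,j+1)-D(k,j)=\mathbb E\,\phi\big(\langle\widetilde\ell(u^\top G)\rangle\big). \tag{A.2}$$
Here the posterior uses the $k+j$ observations, and $G\sim N_p(0,I_p)$ is independent of them. The same identity holds for increments in $k$, with $\ell_n$ in place of $\widetilde\ell$.

All these increments lie in a bounded interval $[0,C]$. They are nondecreasing in $k$ and $j$ by Jensen's inequality, because posterior means form a martingale.

**Lemma 8.** *If $k/p\to\tau_1>0$ and $j/p\to\tau_2\ge0$, then*
$$\frac{D(k,j)}p\to f(\tau_1,\tau_2):=\max_{0\le q<1}\Big[\tau_1\Psi_\ell(q)+\tau_2\Psi_{\widetilde\ell}(q)+\frac{q+\log(1-q)}2\Big].$$

*Proof.* Fix a small $\delta>0$ and let $N=\lfloor p/\delta\rfloor$. Draw $G_1,\dots,G_N$ i.i.d. from $N_p(0,I_p)$. Given $u$ and these vectors, draw independent labels $B_i\in\{0,1,2\}$. The labels $1$ and $2$ have probabilities $\delta\tau_1\ell_n(u^\top G_i)$ and $\delta\tau_2\widetilde\ell(u^\top G_i)$.

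Marginally, the labels are independent of $u$ and i.i.d. with law $\pi=(1-\delta\tau_1-\delta\tau_2,\ \delta\tau_1,\ \delta\tau_2)$. Given $(u,B)$, the $G_i$ are independent. Those labelled $1$ have profile $\ell_n$, and those labelled $2$ have profile $\widetilde\ell$. Those labelled $0$ have a profile that is uniformly $1+O(\delta)$, so each has divergence $O(\delta^2)$ from $N_p(0,I_p)$.

Let $N_1,N_2$ count the labels $1,2$. The mutual information $I(G_{1:N};B)$ is the expected divergence of the law of $G_{1:N}$ given $B$ from the standard Gaussian law. The chain rule and convexity of the divergence give
$$0\le I(G_{1:N};B)-\mathbb ED(N_1,N_2)\le CN\delta^2.$$
Since $D$ has bounded increments and $\mathbb E|N_1-k|+\mathbb E|N_2-j|=o(p)$,
$$D(k,j)=NH(\pi)-H(B\mid G_{1:N})+O(\delta p)+o(p). \tag{A.3}$$

Next, generate labels $B_i'$ with $\ell$ in place of $\ell_n$ and with $\chi_pu/\sqrt p$ in place of $u$, where $\chi_p$ is independent of the rest. Call this label kernel $P$. By continuity of the profiles, the labels can be coupled so that $\mathbb P(B_i\ne B_i')\to0$. Fano's inequality then gives $H(B\mid B')+H(B'\mid B)=o(p)$. So we may replace $B$ by $B'$ in the conditional entropy in (A.3).

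As $\chi_pu\sim N_p(0,I_p)$, Lemma 11 applies to $B'$. Uniformly in $q$,
$$H(\pi)-\mathbb EH\big(T_qP(g)\big)=\mathbb E\,\mathrm{KL}\big(T_qP(g),\pi\big)=\delta\tau_1\Psi_\ell(q)+\delta\tau_2\Psi_{\widetilde\ell}(q)+O(\delta^2).$$
Thus $D(k,j)/p=f(\tau_1,\tau_2)+O(\delta)+o(1)$. Let $\delta\to0$. ∎

We return to the theorem, and write $r_{ab}=u^{a\top}u^b$.

*Step 1: two inequalities.* As $(\tau_1,\tau_2)\to(\tau,0)$, all maximizers in Lemma 8 tend to $q^*$. Hence, as $\eta\downarrow0$,
$$\frac{f(\tau,\eta)-f(\tau,0)}\eta\to\Psi_{\widetilde\ell}(q^*),\qquad\frac{f(\tau,0)-f(\tau-\eta,0)}\eta\to\Psi_\ell(q^*).$$
The increment $D(n,1)-D(n,0)$ is at most the average of the first $\lfloor\eta p\rfloor$ increments in $j$. The increment $D(n+1,0)-D(n,0)$ is at least the average of the preceding $\lfloor\eta p\rfloor$ increments in $k$. By (A.2), Lemma 8 and the uniform convergence of $\ell_n$,
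$$\limsup\mathbb E\phi\big(\langle\widetilde\ell(u^\top G)\rangle\big)\le\Psi_{\widetilde\ell}(q^*),\qquad\liminf\mathbb E\phi\big(\langle\ell(u^\top G)\rangle\big)\ge\Psi_\ell(q^*). \tag{A.4}$$

*Step 2: the overlap is at most $q^*$.* For $w$ in Gaussian $L^2$, put
$$K_w(c)=\mathbb E\,w(g)\,w\big(cg+\sqrt{1-c^2}\,g'\big).$$
Take $\widetilde\ell=1+\eta w$, where $w$ is bounded and continuous with $\mathbb Ew(g)=0$. Expand the first inequality in (A.4) to second order in $\eta$. The remainder is $O(\eta^3)$ uniformly in $n$, so
$$\limsup\mathbb EK_w(r_{12})\le K_w(q^*).$$
By $L^2$ approximation, this extends to the normalized Hermite polynomial of degree $2j$, for which $K_w(c)=c^{2j}$. Letting $j\to\infty$ shows that $|r_{12}|\le q^*+o_{\mathbb P}(1)$.

*Step 3: the overlap equals $q^*$.* We may assume $q^*>0$. Pass to any subsequence along which the array $(r_{ab})$ converges in distribution. By Lemma 12, its off-diagonal limit is $(h^a\cdot h^b)$, where the $h^a$ are i.i.d. from a random measure $\nu$. Step 2 and continuity of the inner product give $\|h\|^2\le q^*$ on the support of $\nu$.

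Let $\xi$ be an independent sequence of standard normal variables, and put
$$\ell_h=\mathbb E_g\,\ell\big(\xi\cdot h+\sqrt{1-\|h\|^2}\,g\big).$$
The $j$th moment of $\langle\ell(u^\top G)\rangle$ is the expectation of a bounded continuous function of $(r_{ab})_{a,b\le j}$. It converges to the $j$th moment of $\int\ell_h\,d\nu$. These variables are uniformly bounded, so they converge in distribution. By (A.4) and Jensen's inequality,
$$\Psi_\ell(q^*)\le\mathbb E\phi\Big(\int\ell_h\,d\nu\Big)\le\mathbb E\int\phi(\ell_h)\,d\nu=\mathbb E\int\Psi_\ell(\|h\|^2)\,d\nu\le\Psi_\ell(q^*).$$
The last step uses that $\Psi_\ell$ is strictly increasing. Indeed, for $q'<q$ we have $T_{q'}\ell=T_{q'/q}T_q\ell$ with $T_q\ell$ non-constant, and $\phi$ is strictly convex.

Equality thus holds throughout. So $\|h\|^2=q^*$ and $\ell_h=\ell_{h'}$ almost surely, for $\nu$-almost all $h,h'$. It follows that
$$0=\mathbb E_\xi(\ell_h-\ell_{h'})^2=2K_\ell(q^*)-2K_\ell(h\cdot h').$$
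Since $\ell$ is even and non-constant, its Hermite expansion shows that $K_\ell(c)$ is a strictly increasing function of $|c|$. Hence $|h\cdot h'|=q^*$, which forces $h'=\pm h$. As the subsequence was arbitrary,
$$|r_{12}|\to q^*\quad\text{and}\quad r_{12}r_{23}r_{31}\to(q^*)^3\quad\text{in probability}.$$

*Step 4: the principal component.* We have $\operatorname{tr}M^2=\langle r_{12}^2\rangle\to(q^*)^2$ and $\operatorname{tr}M^3=\langle r_{12}r_{23}r_{31}\rangle\to(q^*)^3$ in probability. The largest eigenvalue lies between $\operatorname{tr}M^3/\operatorname{tr}M^2$ and $(\operatorname{tr}M^2)^{1/2}$. It therefore tends to $q^*$, and the sum of squares of the other eigenvalues tends to zero.

In particular, $\mathbb E(\widehat u^\top u)^2\to q^*$. Moreover,
$$\mathbb E(\widehat u^\top u)^4\le\mathbb E\|\langle u^{\otimes4}\rangle\|=\mathbb E\langle r_{12}^4\rangle^{1/2}\to(q^*)^2.$$
The variance of $(\widehat u^\top u)^2$ thus tends to zero. ∎

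### A.4. Proof of Theorem 5

If $t^*=0$ there is nothing to prove, so assume $q^*>0$. Round $\rho$ to the nearest grid point $\rho_n$. The divergence between the two laws of $(Y,Z)$ is $n(\sqrt\rho-\sqrt{\rho_n})^2/2\to0$. By this and Proposition 3(1), we may assume that $\widetilde{\mathbf X}$ follows (3.2) with signal $\rho_n$ and $\sigma^2=\alpha/(1+\rho_n)$.

Fix any sequence of folds $k=k_n$. Condition on $u$ and on the rows outside the fold, so that the candidates $v$ are fixed. Put $q=(v^\top u)^2$. For $i$ in the fold, (4.1) shows that:

- $v^\top\widetilde X_i$ has fourth cumulant $-2\sigma^4\rho_n^2q^2$;
- its sign differs from $\operatorname{sign}(v^\top u)Y_i$ with probability $\Phi(-\sqrt{\rho t(q)})+o(1)$, uniformly in $q$.

The fold has at least $\sqrt n-1$ points, and the projections have uniformly bounded moments of every order. Markov's inequality with twelfth moments shows that each empirical second moment, fourth moment and error frequency deviates by a fixed amount with probability $O(n^{-3})$. These quantities are therefore consistent uniformly over the $n^2$ candidates.

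By Theorem 4 and (4.2), the candidate with $\rho'=\rho_n$ has $q\to q^*$ in probability. The selection rule then gives
$$(v_k^\top u)^2\ge q^*-o_{\mathbb P}(1). \tag{A.5}$$
Consequently, at most a fraction $e^*+o_{\mathbb P}(1)$ of the labels in the fold differ from $\operatorname{sign}(v_k^\top u)Y_i$.

It remains to align the signs. Let $M$ and $\widehat u$ be computed from all rows. Since $v_k$ is a function of the data,
$$\mathbb E(v_k^\top u)^2=\mathbb E\,v_k^\top Mv_k=q^*\,\mathbb E(v_k^\top\widehat u)^2+o(1).$$
With (A.5), this gives $|v_k^\top\widehat u|\to1$ in probability, and the same holds for $v_1$. Hence $\|v_k-v_1\|\to0$ in probability. By (A.5), $v_k^\top u$ and $v_1^\top u$ have the same sign with probability tending to one.

Let $e_k$ be the fraction of fold $k$ on which $\widehat y_i^{\rm PC}\ne\operatorname{sign}(v_1^\top u)Y_i$. Since $k_n$ was arbitrary, $\max_k\mathbb E(e_k-e^*)_+\to0$. Averaging over the folds proves the theorem. ∎

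### A.5. Proof of Theorem 6

By passing to subsequences, we may assume that either $m\to\infty$ or $m$ is bounded. Put $\rho'=(1-\epsilon/4)\rho$ in the first case and $\rho'=\rho/n$ in the second. In both cases $\rho'\to\infty$, and for some $\delta>0$ and all large $n$,
$$\frac m2\log\rho'\ge(1+\delta)\,n\log2. \tag{A.6}$$
Write $b=b(Y)$. By Lemma 10(1), $nb/(1-b)\le m/\rho'$ with probability tending to one. We condition on $Y$ and on such a value of $b$.

*Step 1: a single competitor.* Let $y$ differ from $Y$ in $k=\kappa n$ places, with $0<\kappa\le1/2$. Write
$$y/\sqrt n=\cos\vartheta\;Y/\sqrt n+\sin\vartheta\;w,$$
where $w\perp Y$ is a unit vector and $\sin^2\vartheta=4\kappa(1-\kappa)$. With the frame of Lemma 10(2), put $w_j=f_j^\top w$. Then
$$b(y)=\big(\sqrt b\cos\vartheta+\sqrt{1-b}\,w_1\sin\vartheta\big)^2+\sin^2\vartheta\sum_{j=2}^mw_j^2.$$
Let $\mathcal B\subset\mathbb R^m$ be the ball with center $(-\cot\vartheta,0,\dots,0)$ and radius $1/\sin\vartheta$. It contains the origin. The inequality $b(y)\le b$ implies $(w_1,\dots,w_m)\in\sqrt{b/(1-b)}\,\mathcal B$.

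We can write $w_j=\xi_j/\|\xi\|$ with $\xi\sim N_{n-1}(0,I_{n-1})$. The event $\|\xi\|^2\le n$ is independent of $\xi/\|\xi\|$ and has probability at least $1/2$. Hence
$$\mathbb P\{b(y)\le b\}\le2\,\mathbb P\big\{\xi_{1:m}\in\sqrt{m/\rho'}\,\mathcal B\big\}.$$
For a ball with center $c$ and radius $r$, and any $\lambda>0$, Chernoff's bound gives
$$\mathbb P\{\|\xi_{1:m}-c\|\le r\}\le(1+\lambda)^{-m/2}\exp\Big\{\frac{\lambda r^2}2-\frac{\lambda\|c\|^2}{2(1+\lambda)}\Big\}.$$
Choose $\lambda=2\rho'\kappa(1-\kappa)$, so that $\lambda\ge\rho'\kappa$. We obtain
$$\mathbb P\{b(y)\le b\}\le2e^{-m\psi/2},\qquad\psi=\log(1+\lambda)-\Big(\frac12+\frac1{\rho'}\Big)\frac\lambda{1+\lambda}. \tag{A.7}$$
For $\rho'\ge2$, we have both $\psi\ge\log(1+\lambda)-1$ and $\psi\ge(\frac12-\frac1{\rho'})\log(1+\lambda)$.

*Step 2: the union bound.* Since $b(-y)=b(y)$, it suffices to sum (A.7) over $e^{-(1-\epsilon)\alpha\rho/2}<\kappa\le1/2$. We split this range into four parts.

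(a) Suppose $\kappa>1/10$. There are at most $2^n$ competitors, and $\psi\ge(1-o(1))\log\rho'$. The sum tends to zero by (A.6).

(b) Suppose $\rho'^{-1/2}<\kappa\le1/10$. There are at most $e^{nH_2(1/10)}\le2^{n/2}$ competitors, and $\psi\ge(\frac12-o(1))\log\rho'$. The sum again tends to zero by (A.6).

If $m$ is bounded, then $\rho'^{-1/2}<1/n$ and no competitors remain. Assume from now on that $m\to\infty$.

(c) Suppose $\kappa\le\rho'^{-1/2}$ and $\lambda>\epsilon/8$. By (A.6), $n=O(m\log\rho')$. So there are at most $\exp\{nH_2(\rho'^{-1/2})\}=e^{o(m)}$ competitors. Since $\psi$ is bounded away from zero, the sum tends to zero.

(d) Suppose $\lambda\le\epsilon/8$. For large $n$,
$$\frac{m\psi}2\ge\Big(1-\frac2{\rho'}\Big)\Big(1-\frac\epsilon8\Big)(1-\kappa)\frac{\alpha\rho'k}2\ge\Big(1-\frac\epsilon2\Big)\frac{\alpha\rho k}2.$$
In our range, $\binom nk\le(e/\kappa)^k\le\exp\{k+(1-\epsilon)\alpha\rho k/2\}$. The sum is thus at most $2\sum_{k\ge1}e^{k(1-\epsilon\alpha\rho/4)}$. This tends to zero, because $\alpha\rho\ge\rho/\log(1+\rho)\to\infty$. ∎

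### A.6. Proof of Corollary 7

Part 1 combines Theorems 2(1) and 5. Part 2 combines Theorems 2(3) and 6.

If $\liminf\Lambda_n>1$, the bound in Theorem 6 is eventually below $1/n$ for small $\epsilon$, so the error is zero. If $\limsup\Lambda_n<1$, pass to a subsequence along which $\alpha\log(1+\rho)$ has a limit in $[0,\infty]$. Theorem 2(2) applies when this limit is below $\log4$. Otherwise $\limsup\alpha\rho/\log n<2$, and Theorem 2(3) applies. ∎

## Appendix B. Proof of the minimax lower bounds

### B.1. Proof of Theorem 2(1)

Use the prior (3.2) with $\sigma^2=\alpha/(1+\rho)$. By exchangeability, every procedure satisfies
$$\mathbb E(\widehat y^\top Y/n)^2\le1/n+\mathbb E\big|\mathbb E[Y_1Y_2\mid\mathbf X]\big|. \tag{B.1}$$
Let $w_n(s)=\ell_{\rho,\sigma}(s)\tanh(\sqrt\rho\,s/\sigma)$. This is the contribution of the label $+1$ to the profile, minus that of the label $-1$. It converges uniformly to a bounded odd function $w$. Bayes' formula gives
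$$\mathbb E\big|\mathbb E[Y_1Y_2\mid\mathbf X]\big|=\mathbb E|A|+o(1),\qquad A=\langle w(u^\top G_1)\,w(u^\top G_2)\rangle.$$
Here the posterior is computed from rows $3,\dots,n$, and $G_1,G_2$ are independent standard Gaussian vectors.

Compute $\widehat u$ from the same rows, and put $A'=T_{q^*}w(\widehat u^\top G_1)\;T_{q^*}w(\widehat u^\top G_2)$. Then
$$\mathbb E(A-A')^2=\mathbb EK_w(r_{12})^2-2\,\mathbb EK_w\big(\sqrt{q^*}\,\widehat u^\top u\big)^2+K_w(q^*)^2.$$
The function $K_w^2$ is even and continuous, so this tends to zero by Theorem 4.

By (4.1), $\mathbb E|T_{q^*}w(g)|$ is the total variation distance between $N(\sqrt{\rho t^*},1)$ and $N(-\sqrt{\rho t^*},1)$. This equals $1-2e^*$. The right side of (B.1) therefore tends to $(1-2e^*)^2$. The Cauchy–Schwarz inequality gives $\mathbb E\operatorname{err}(\widehat y)\ge e^*-o(1)$, uniformly over procedures. ∎

### B.2. Proof of Theorem 2(2)

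By Proposition 3(2), it suffices, here and in Appendix B.3, to consider randomized functions of $V$.

The assumptions imply $\alpha\to0$, so $p\ge3$ for large $n$. We also reveal $s=\sin^2\angle(Z,Y)$ to the statistician. This variable is independent of $Y$, and $s(1+\rho)\to1$ in probability. Hence, for some $\delta>0$, we may condition on a value of $s$ with $s=o(1)$ and $s^{-m/2}\le2^{(1-\delta)n}$.

Given $(Y,Z)$, the space $V^\perp$ is uniform in $Z^\perp$. So for every $y$,
$$b(y)\overset d=\sin^2\angle(Z,y)\cdot\mathrm{Beta}\big(\tfrac m2,\tfrac{p-1}2\big). \tag{B.2}$$
For a uniformly distributed subspace $V$, we would instead have $b(y)\sim\mathrm{Beta}(\frac m2,\frac p2)$.

Both the uniform law and the law of $V$ given $(s,Y=y)$ are invariant under the orthogonal maps that fix $y$. The orbits of these maps are the level sets of $b(y)$. The latter law therefore has density $L(b(y))$ relative to the former, where
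$$L(b)=\frac{\mathrm B(\frac m2,\frac p2)}{\mathrm B(\frac m2,\frac{p-1}2)}\,\frac{(1-b/s)^{(p-3)/2}}{s^{m/2}(1-b)^{(p-2)/2}}\,\mathbf 1\{b<s\}\ \le\ \sqrt2\,s^{-m/2}\,\mathbf 1\{b<s\}.$$
The posterior probability of $y$ is $L(b(y))/\mathcal Z$, with $\mathcal Z=\sum_yL(b(y))$. Since $2^{-n}\mathcal Z$ is the density of $V$, we have $\mathbb P\{\mathcal Z\le2^n/n\}\le1/n$.

Fix $\eta>0$. We bound the part of $\mathcal Z$ coming from the vectors $y$ with $|y^\top Y|\ge\eta n$. Choose $\kappa_0\in(0,1/2)$ with $H_2(\kappa_0)\le(\delta/2)\log2$.

The vectors with $\operatorname{err}(y)\le\kappa_0$ contribute at most $3\cdot2^{(1-\delta/2)n}$. Every other vector has $\sin^2\angle(Y,y)\ge2\kappa_0$, and thus $\sin^2\angle(Z,y)\ge\kappa_0$ for large $n$. For such a vector, (B.2) and Lemma 13 give
$$\mathbb E[L(b(y))\mid Y,Z]\le\sqrt2\,\{e/(\kappa_0\alpha)\}^{m/2}=e^{o(n)}.$$
By Hoeffding's inequality, at most $2^{n+1}e^{-\eta^2n/2}$ vectors satisfy $|y^\top Y|\ge\eta n$. By Markov's inequality, their total posterior probability therefore tends to zero in probability.

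It follows that a posterior draw $Y'$ satisfies $\mathbb E(Y^\top Y'/n)^2\to0$. For any procedure,
$$\mathbb E(\widehat y^\top Y/n)^2\le n^{-1}\,\mathbb E\big\|\mathbb E[YY^\top\mid V,s]\big\|\le\{\mathbb E(Y^\top Y'/n)^2\}^{1/2}\to0.\qquad∎$$

### B.3. Proof of Theorem 2(3)

The assumptions imply $\alpha\rho\to\infty$ and $\alpha\ge c/\log\log n$ for some $c>0$. Put $k_0=ne^{-(1+\epsilon)\alpha\rho/2}$. For a small enough fixed $\eta>0$, the number
$$N_0=\tfrac n2\,\Phi\big(-(1+2\eta)\sqrt{\alpha\rho}\big)$$
satisfies $N_0/(k_0+1)\to\infty$.

Call an index $i$ *unstable for $y$* if flipping $y_i$ does not increase $b(y)$. This is equivalent to $Q_{ii}\le y_i(Qy)_i$. In regression terms, the fit to the other $n-1$ labels misclassifies point $i$.

*Step 1: $Y$ has many unstable indices.* Use Lemma 10(2), and write $Y_if_{1i}=(\xi_i-\bar\xi)/\|\xi-\bar\xi\mathbf 1\|$ with $\xi\sim N_n(0,I_n)$. By Lemma 10(1), $b=(1+o_{\mathbb P}(1))\alpha/\rho$. Uniformly over the indices with $\xi_i\ge(1+2\eta)\sqrt{\alpha\rho}$,
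$$Y_i(QY)_i=b+\sqrt{nb(1-b)}\,Y_if_{1i}\ge(1+2\eta-o_{\mathbb P}(1))\,\alpha.$$
The number of these indices is $(2+o_{\mathbb P}(1))N_0$.

Next, $Q_{ii}=a_i^2+\sum_{j\ge2}f_{ji}^2$, and $\max_ia_i^2=O_{\mathbb P}(\log n/n)=o_{\mathbb P}(\alpha)$. Given $\xi$, the sum $\sum_{j\ge2}f_{ji}^2$ is stochastically at most a $\mathrm{Beta}(\frac{m-1}2,\frac{p-1}2)$ variable, read as $1$ if $p=1$. By Chebyshev's inequality, it exceeds $(1+\eta)\alpha$ with probability $o(1)$.

By Markov's inequality, all but a fraction $o_{\mathbb P}(1)$ of the selected indices are unstable. Thus $Y$ has at least $N_0$ unstable indices with probability tending to one.

*Step 2: such vectors cannot be located.* Condition on $V$ and fix any $y_0\in\{\pm1\}^n$. Let $\pi_j$ be the posterior mass at Hamming distance $j$ from $y_0$. Let $\pi_j'$ be the part of this mass on vectors with at least $N_0$ unstable indices.

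By Lemma 10(3), flipping an unstable index does not decrease the posterior probability. Each vector counted in $\pi_j'$ has at least $N_0-j$ such flips that lead to distance $j+1$. Each vector at distance $j+1$ has $j+1$ neighbors at distance $j$. Hence
$$(N_0-j)\pi_j'\le(j+1)\pi_{j+1},\qquad\text{and so}\qquad\sum_{j\le k_0}\pi_j'\le\frac{k_0+1}{N_0-k_0}\to0.$$
Apply this with $y_0=\widehat y$ and with $y_0=-\widehat y$. Together with Step 1, it gives $\mathbb P\{n\operatorname{err}(\widehat y)\le k_0\}\to0$, uniformly over procedures. ∎

### B.4. Proof of Theorem 2(4)

Appending independent noise features shows that $R_n^*$ is nondecreasing in $p$. We may thus take $p=n$, and we keep $n$ fixed.

Repeat the proof of Lemma 9 with $S\sim\text{Wishart}_n(n-1+\eta,I_n)$, where $\eta>0$. Now $V=\mathbb R^n$, so $X=OS^{1/2}$ is independent of $v$. The joint density (C.1) acquires the factor $|\det X|^\eta$. Here $|\det X|$ equals $\|Xu\|$ times the absolute determinant of the block of $X$ mapping $u^\perp$ to $v^\perp$.

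So the conclusion of Lemma 9 holds with $\chi_\eta$ in place of $\chi_m$, and with the law of $\mathbf G$ tilted by the $\eta$th power of that determinant. The tilt vanishes in total variation as $\eta\to0$.

Use the prior (3.2) with $\sigma=\chi_\eta$. By (A.1) with $m=\eta$, the total variation distance between $\|Z\|\chi_\eta$ and $\chi_\eta$, given $Z$, also vanishes. Hence $(Y,\mathbf X)$ is arbitrarily close in total variation to an independent pair. If $\widehat y$ is independent of $Y$, then $\mathbb E|\widehat y^\top Y|\le\sqrt n$. ∎

## Appendix C. Technical lemmas

**Lemma 9.** *Fix a unit vector $v\in\mathbb R^n$. Let $V$ be uniform among the $p$-dimensional subspaces containing $v$, and draw $O$ and $S$ as in (3.1). Then*
$$OS^{1/2}\overset d=\chi_m\,vu^\top+\mathbf G(I_p-uu^\top),$$
*where $\chi_m$, $u$ and $\mathbf G$ are independent, and $u$ and $\mathbf G$ are as in (3.2).*

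*Proof.* Both laws are equivariant under rotations of $v$. It therefore suffices to take $v$ uniform and compare the joint laws with $v$.

In that case $O$ is a uniform orthonormal $p$-frame. If $S$ had $n$ degrees of freedom, $X=OS^{1/2}$ would be a standard Gaussian matrix. With $n-1$ degrees of freedom, its density is proportional to $\det(X^\top X)^{-1/2}e^{-\|X\|^2/2}$.

Given $X$, the vector $v$ is uniform on the unit sphere of $V$. Write $v=O\zeta/\|\zeta\|$ with $\zeta\sim N_p(0,I_p)$ independent of $X$. Set $u=S^{-1/2}\zeta/\|S^{-1/2}\zeta\|$, so that $v=Xu/\|Xu\|$.

Given $X$, the density of $u$ relative to the uniform law is $\det(X^\top X)^{1/2}\|Xu\|^{-p}$. The determinants cancel, and $(X,u)$ has density proportional to
$$\|Xu\|^{-p}e^{-\|Xu\|^2/2}\cdot e^{-\|X(I_p-uu^\top)\|^2/2}. \tag{C.1}$$
So $u$ is uniform. Given $u$, the matrix $X(I_p-uu^\top)$ is distributed as $\mathbf G(I_p-uu^\top)$ and is independent of $Xu$. The direction of $Xu$ is uniform. Its length is independent of its direction and has density proportional to $r^{n-p-1}e^{-r^2/2}$, which is the law of $\chi_m$. ∎

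**Lemma 10.** *Under model (1.1), let $b=b(Y)$.*

1. *Given $Y$, the ratio $b/(1-b)$ is distributed as $\chi_m^2/\chi_p^2(n\rho)$, with independent numerator and noncentral denominator.*
2. *Given $(Y,b)$, we have*
$$Q=aa^\top+\sum_{j=2}^mf_jf_j^\top,\qquad a=\sqrt{b/n}\,Y+\sqrt{1-b}\,f_1,$$
*where $(f_1,\dots,f_m)$ is a uniform orthonormal frame in $Y^\perp$.*
3. *Given $V$, the posterior probability of $y$ is a decreasing function of $b(y)$.*

*Proof.* The vectors $Y_iX_i$ are i.i.d. $N_p(\mu,\Sigma)$. Let $\bar x$ be their mean and $A$ their centered scatter matrix, so that $\mathbf X^\top\mathbf X=A+n\bar x\bar x^\top$. The Sherman–Morrison formula gives $(1-b)/b=n\bar x^\top A^{-1}\bar x$. Part 1 is then the distribution of Hotelling's statistic (Anderson, 2003, Section 5.2).

For part 2, take $a=QY/\|QY\|$. Any vector of $V^\perp$ orthogonal to $a$ is orthogonal to $Y$, and hence to $f_1$. This gives the representation. The frame can be taken uniform because the law of $V$ given $Y$ is invariant under the orthogonal maps that fix $Y$.

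By the same invariance, the density of $V$ given $Y=y$, relative to the uniform law, is the likelihood ratio of $b(y)$ against $\rho=0$. By part 1, $1-b$ is a Poisson mixture of the laws $\mathrm{Beta}(\frac p2+j,\frac m2)$, $j\ge0$. The likelihood ratio is thus a power series in $1-b(y)$ with positive coefficients. Part 3 follows. ∎

## Appendix D. Auxiliary lemmas

The first lemma is Theorem 1 of Barbier et al. (2019), for a standard Gaussian prior and finitely many labels. We have evaluated the inner infimum in their formula, which is $\inf_{r\ge0}\frac12\{r-\log(1+r)-rq\}=\frac12\{q+\log(1-q)\}$.

**Lemma 11.** *Let $s\mapsto P(s)$ be a continuous map from $\mathbb R$ to the probability vectors on a finite set. Let $\beta,G_1,\dots,G_N$ be i.i.d. $N_p(0,I_p)$, with $N/p\to a\in(0,\infty)$. Given these vectors, draw $B_i\sim P(\beta^\top G_i/\sqrt p)$ independently. Then*
$$-\frac1pH(B\mid G_{1:N})\to\sup_{0\le q<1}\Big[\frac{q+\log(1-q)}2-a\,\mathbb EH\big(T_qP(g)\big)\Big].$$

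The second is the Dovbysh–Sudakov representation; see Panchenko (2010).

**Lemma 12.** *Let $(r_{ab})_{a,b\ge1}$ be a random symmetric positive semidefinite array with unit diagonal. Suppose its law is invariant under simultaneous finite permutations of rows and columns. Then there is a random probability measure $\nu$ on the unit ball of the space of square-summable sequences such that $(r_{ab})_{a\ne b}\overset d=(h^a\cdot h^b)_{a\ne b}$, where the $h^a$ are i.i.d. from $\nu$ given $\nu$.*

The third follows from Lemma 2.2 of Dasgupta and Gupta (2003).

**Lemma 13.** *For integers $1\le m<N$ and any $x>0$,*
$$\mathbb P\big\{\mathrm{Beta}\big(\tfrac m2,\tfrac{N-m}2\big)\le x\big\}\le(exN/m)^{m/2}.$$
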